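\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Maximal entropy measures of circle skew products]{A short proof of the dichotomy for maximal entropy measures of topological skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism which is virtually a circle skew product over a transitive Anosov homeomorphism and has no proper nonempty closed invariant set saturated by unstable leaves. For $f$ of class $C^2$, Tahzibi and Cubas proved that $f$ has either a single measure of maximal entropy, with zero center exponent, or exactly two ergodic ones, with center exponents of opposite signs. We give a short elementary proof, valid in class $C^1$, in which one argument handles both the zero and the negative exponent.
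\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, the topological entropy of a homeomorphism of a compact metric space is the least upper bound of the entropies of its invariant probability measures. A measure attaining this bound is a \emph{measure of maximal entropy}, or \emph{maximal measure}. A basic problem is to count the ergodic ones.

A transitive Anosov diffeomorphism has just one \cite{Bo}. For partially hyperbolic diffeomorphisms whose center leaves are circles, the answer depends on the center Lyapunov exponent. F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures \cite{RRTU} showed that an accessible system of this kind in dimension three has either one maximal measure, which is non-hyperbolic, or finitely many ergodic ones, all hyperbolic. Ures, Viana and Yang \cite{UVY} showed that the second number is two on nilmanifolds other than the torus, and Rocha and Tahzibi \cite{RT} bounded it using the dynamics on a periodic center leaf. Tahzibi and Cubas \cite{TC} replaced accessibility by a minimality hypothesis. This paper gives a simpler proof of their theorem.

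\begin{definition}
A dynamically coherent partially hyperbolic diffeomorphism $f$ of a closed manifold $M$ is a \emph{skew product over Anosov} if its center leaves are the fibers of a continuous circle bundle $\pi:M\to N$ and the induced map $g:N\to N$ is a transitive Anosov homeomorphism. It is \emph{virtually} such a skew product if it lifts to one on a finite cover of $M$.
\end{definition}

The hypothesis of \cite{TC} is that $M$ is the unique invariant minimal $u$-saturated set. Equivalently:
\begin{equation}\tag{H}
\text{every nonempty closed $f$-invariant union of unstable leaves equals $M$.}
\end{equation}

\begin{theorem}\label{main}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism which is virtually a skew product over Anosov and satisfies \textup{(H)}. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $f$ has a unique maximal measure $\mu$, and $\lambda_c(\mu)=0$;
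\item[(2)] $f$ has exactly two ergodic maximal measures $\mu^-$ and $\mu^+$, and $\lambda_c(\mu^-)<0<\lambda_c(\mu^+)$.
\end{itemize}
\end{theorem}

The proof in \cite{TC}, for $f$ of class $C^2$, builds Margulis systems by a fixed point argument and relates them to maximal measures through the Ledrappier--Young theory. It treats a negative exponent with Pesin stable manifolds. It treats a zero exponent with the continuous disintegration of Avila and Viana \cite{AV} and a conjugacy to a rotation extension.

We use none of these tools. Our proof rests on the fact that disjoint arcs of a center leaf stay disjoint, so their total length stays bounded under iteration. Hence \emph{the basins of two different measures cannot both be dense in one center leaf}, whatever the exponents are (Lemma \ref{arcs}). On the other hand, under (H) every ergodic maximal measure with $\lambda_c\le0$ has a basin which is dense in almost every center leaf (Proposition \ref{basin}). So there is at most one such measure, and twin measures finish the count. Besides basic facts on invariant foliations and ergodic theory, we quote three classical results: the Markov coding of $g$, the Ledrappier--Walters formula and the Azuma--Hoeffding inequality.

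Several ingredients come from earlier work. The reduction to the quotient and the twin construction are from \cite{RRTU}, and twins are used for counting in \cite{TC}. Proposition \ref{ustate} is a form of the one-sided invariance principle of Ledrappier \cite{L} and Avila--Viana \cite{AV}. Tahzibi and Yang \cite{TY} gave a simpler proof of that principle through unstable entropy; see \cite{UVYY} for measures on Markov plaques and for the $C^1$ theory over toral automorphisms. We prove it directly, by combining a martingale of the kind used by Breiman \cite{Br} with a union bound. The density of the basin is a Hopf argument. Finally, disjoint arcs and bounded variation are familiar tools for proving uniqueness of stationary measures of random one-dimensional maps; for that problem see \cite{DKN,Ma,SZ,Lu,HOS}. Lemma \ref{arcs} is a deterministic version of this idea.

The two corollaries of \cite{TC} follow as well.

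\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, there is exactly one invariant minimal $s$-saturated set. In case \textup{(1)} it is $M$.
\end{corollary}

\section{Partial hyperbolicity and quotient dynamics}

\subsection{General definitions}
Manifolds need not be connected. A diffeomorphism $f$ is \emph{partially hyperbolic} if it has a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. We use a metric in which this contraction and expansion occur in one step. The bundles $E^s,E^u$ are tangent to invariant foliations $\F^s,\F^u$ \cite{HPS}, and a union of leaves of $\F^*$ is called \emph{$*$-saturated}. \emph{Dynamical coherence} means that $E^c\oplus E^s$ and $E^c\oplus E^u$ are tangent to invariant foliations $\F^{cs},\F^{cu}$. These intersect in the center foliation $\F^c$. We write $d_*$ for the distance along $\F^*$.

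The foliation $\F^u$ is uniformly transverse to $\F^{cs}$, whose leaves carry the uniformly transverse foliations $\F^s$ and $\F^c$. So there are $C\ge2$ and $\delta>0$ such that, whenever $d(p,q)<\delta$, there exist
\begin{equation}\label{lps}
\begin{gathered}
p'\in\F^u(p)\quad\text{and}\quad q'\in\F^s(p')\cap\F^c(q)\quad\text{with}\\
d_u(p,p'),\ d_s(p',q'),\ d_c(q',q)\le C\,d(p,q).
\end{gathered}
\end{equation}

The center exponent of an invariant measure is $\lambda_c(\mu)=\int\log\|Df|E^c\|\,d\mu$. That of a point is $\lambda_c(p)=\lim_{n\to+\infty}\frac1n\log\|Df^n|E^c(p)\|$, if the limit exists. The \emph{basin} $B(\mu)=B(\mu,f)$ is the Borel set of points $p$ with $\frac1n\sum_{j=0}^{n-1}\delta_{f^jp}\to\mu$. It contains every point forward asymptotic to one of its points, and distinct measures have disjoint basins. If $\mu$ is ergodic, then $\mu$-almost every $p$ lies in $B(\mu)$ and has $\lambda_c(p)=\lambda_c(\mu)$.

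\begin{lemma}\label{minimal}
Assume \textup{(H)}. If a closed set $K$ satisfies $f(K)\subset K$ and contains a neighborhood of some point $p$ in $\F^u(p)$, then $K=M$. In particular $f$ is transitive.
\end{lemma}

\begin{proof}
The set $K$ contains unstable balls centered at $f^np$ whose radii tend to infinity. So it contains the unstable leaves of all limit points of $(f^np)_{n\ge0}$. The closure of the union of these leaves is invariant and $u$-saturated, hence equals $M$. For transitivity, take for $K$ the closure of the forward orbit of a nonempty open set.
\end{proof}

\subsection{Quotient dynamics and entropy}
From here to the end of Section \ref{sec:support}, $f$ is a $C^1$ skew product over Anosov, and (H) is assumed only where stated. All other statements therefore apply to $f^{-1}$ too. By local triviality and compactness, the lengths of the fibers are bounded away from zero and bounded above by some $L$.

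An \emph{Anosov homeomorphism} is an expansive homeomorphism with the shadowing property, or equivalently a Smale space \cite{O}. Markov partitions give the following description of $g$.

\begin{theorem}[{\cite{Hi}, \cite[Chapter 7]{Ru}}]\label{coding}
The map $g$ has a unique maximal measure $m$. For every $r>0$ there are an irreducible two-sided topological Markov chain $(\Sigma,\sigma)$ on a finite alphabet and a continuous surjection $\chi:\Sigma\to N$ with $\chi\sigma=g\chi$, such that:
\begin{itemize}
\item[(a)] $d(\chi\omega,\chi\eta)<r$ whenever $\omega_0=\eta_0$;
\item[(b)] $m=\chi_*\PP$, where the Parry measure $\PP$ is an ergodic Markov measure of full support;
\item[(c)] $m$-almost every point has only one \emph{code}, that is, one preimage under $\chi$.
\end{itemize}
\end{theorem}

We also use the following case of the Ledrappier--Walters formula.

\begin{theorem}[\cite{LW}]\label{lw}
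Suppose that all fibers of a continuous factor map between homeomorphisms of compact metric spaces have zero topological entropy. Then every invariant measure of the factor has an invariant lift, and has the same entropy as each of its invariant lifts.
\end{theorem}

This applies to $\pi$. Indeed, cut each of the first $n$ images of a fiber at no more than $L/\epsilon+1$ points into arcs of length at most $\epsilon$, and pull back the cuts. This divides the fiber into $O(n)$ arcs which stay $\epsilon$-small for $n$ iterates. Therefore
\begin{equation}\label{lifts}
\text{an $f$-invariant measure $\mu$ is maximal if and only if $\pi_*\mu=m$.}
\end{equation}
In particular maximal measures exist. Since $m$ is ergodic, almost all their ergodic components are maximal.

\section{Center arcs and twin measures}

\subsection{Center arcs}
We write $|I|$ for the length of a center arc $I$.

\begin{lemma}\label{arcs}
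Let $\mu\ne\nu$ be invariant measures. If $B(\nu)$ is dense in a center leaf, then $B(\mu)$ meets that leaf in a finite set.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\phi$ with $\int\phi\,d\mu-\int\phi\,d\nu=1$. Given distinct points $p_1,\dots,p_k\in B(\mu)$ in the leaf, choose disjoint open center arcs $I_i\ni p_i$ and points $q_i\in I_i\cap B(\nu)$. For every $n$,
\[
\sum_{i=1}^k\big(\phi(f^np_i)-\phi(f^nq_i)\big)\le\Lip(\phi)\sum_{i=1}^k|f^nI_i|\le\Lip(\phi)\,L .
\]
Averaging over $n$ gives $k\le\Lip(\phi)\,L$.
\end{proof}

Say that a center arc $I$ \emph{shrinks} if $|f^nI|\to0$ as $n\to+\infty$.

\begin{lemma}\label{growth}
\textup{(a)} If $\lambda_c(q)<0$, then $q$ is interior to a shrinking arc.

\textup{(b)} If $\lambda_c(q)\le0$ and $I_n\ni q$ are center arcs with $|I_n|=O(e^{-\epsilon n})$ for some $\epsilon>0$, then $\max_{0\le j\le kn}|f^jI_n|\to0$ for each $k\ge1$.
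\end{lemma}

\begin{proof}
Let $a>\lambda_c(q)$. Choose $\gamma>0$ and $D\ge1$ with $\|Df^j|E^c(q)\|\le De^{(a-\gamma)j}$ for all $j\ge0$. Choose $\rho>0$ such that $\log\|Df|E^c\|$ varies by at most $\gamma$ on arcs of length at most $\rho$. If $I\ni q$ and $|f^iI|\le\rho$ for $0\le i<j$, the chain rule gives
\[
|f^jI|\le De^{aj}|I| .
\]
By induction, this holds as long as the right side has not exceeded $\rho$. For (a) take $a<0$ and $|I|\le\rho/D$. For (b) take $a=\epsilon/(2k)$.
\end{proof}

\subsection{Twin measures}
The following construction is due to \cite{RRTU}.

\begin{proposition}\label{twin}
Suppose that $f$ preserves an orientation of $E^c$. Then there is an injection from the set of ergodic maximal measures with $\lambda_c<0$ to the set of those with $\lambda_c\ge0$.
\end{proposition}

\begin{proof}
Let $\theta_t$ be the unit speed flow along the oriented fibers, and set
\[
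\tau(p)=\sup\{t\ge0:\theta_{[0,t]}(p)\text{ shrinks}\},\qquad\beta(p)=\theta_{\tau(p)}(p).
\]
A whole fiber does not shrink, so $\tau\le L$. The supremum can be taken over rational $t$, so $\beta$ is Borel. We have $\pi\beta=\pi$, and $\beta f=f\beta$ because $f$ preserves the orientation. Thus, if $\mu$ is ergodic and maximal, so is $\beta_*\mu$, by \eqref{lifts}. By the definition of $\tau$, no point $\beta(p)$ is interior to a shrinking arc. Lemma \ref{growth}(a) gives $\lambda_c(\beta_*\mu)\ge0$.

If $\lambda_c(\mu)<0$, then $\mu$-almost every $p$ has $\tau(p)>0$ and $\theta_{[0,\tau(p))}(p)\subset B(\mu)$. So $\beta_*\mu$ gives full measure to the Borel set
\[
\{q:\theta_{-1/j}(q)\in B(\mu)\text{ for all large integers }j\}.
\]
These sets are disjoint for different $\mu$, so $\mu\mapsto\beta_*\mu$ is the required injection.
\end{proof}

\section{Building measures on unstable plaques}

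In this section we lift the Markov chain of $g$ to pieces of unstable leaves. We then show that an ergodic maximal measure with $\lambda_c\le0$ is an average of these lifts.

\subsection{The plaques}
Let $\kappa>0$ be such that two $g$-orbits which stay within $2\kappa$ of each other coincide. Decrease $\delta$ so that $d(p,q)\le C\delta$ implies $d(\pi p,\pi q)\le\kappa$. By local triviality there is $r\in(0,\kappa]$ such that, if $d(\pi p,y)<r$, then some $q\in\pi^{-1}(y)$ has $d(p,q)<\delta$. Fix a coding as in Theorem \ref{coding} for this $r$, and put
\[
X=\{(\omega,p)\in\Sigma\times M:\chi\omega=\pi p\},\qquad F(\omega,p)=(\sigma\omega,fp).
\]
The space $X$ is compact. By \eqref{lifts} and Theorem \ref{coding}(c), each maximal measure $\nu$ lifts to a unique measure $\hat\nu$ on $X$. This lift is $F$-invariant and projects to $\PP$ on $\Sigma$.

Call $\eta\in\Sigma$ \emph{compatible} with $z=(\omega,p)\in X$ if $\eta_0=\omega_0$. In that case $\omega*\eta\in\Sigma$ denotes the sequence which agrees with $\omega$ at indices $\le0$ and with $\eta$ at indices $\ge0$.

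\begin{lemma}\label{bracket}
If $\eta$ is compatible with $z=(\omega,p)$, there is a unique $p'\in\F^u(p)$ such that
\[
[z,\eta]:=(\omega*\eta,p')\in X ,
\]
and it depends continuously on $(z,\eta)$. If $(\eta,q)\in X$ and $d(p,q)<\delta$, then any point $p'$ as in \eqref{lps} is this point.
\end{lemma}

\begin{proof}
By the choice of $r$, there is $q$ with $(\eta,q)\in X$ and $d(p,q)<\delta$. Take any such $q$, and $p',q'$ as in \eqref{lps}. For $n\le0$ the point $g^n\pi p'$ is within $\kappa$ of $g^n\pi p=\chi\sigma^n\omega$. For $n\ge0$ it is within $\kappa$ of $g^n\pi q'=\chi\sigma^n\eta$. So it is always within $2\kappa$ of $g^n\chi(\omega*\eta)$, and $\pi p'=\chi(\omega*\eta)$.

For uniqueness, suppose that two points share an unstable leaf and a fiber. Their distant backward iterates lie in an arbitrarily small unstable disk and, by local triviality, in an arbitrarily small center arc. Such a disk and arc meet at most once, because $E^u\cap E^c=0$. Finally, $d_u(p,p')\le C\delta$, so uniqueness shows that $(z,\eta)\mapsto p'$ has a closed graph. Hence it is continuous.
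\end{proof}

The \emph{plaque} $W(z)$ is the set of all points $[z,\eta]$. It consists of the $(\omega',p')\in X$ with $\omega'_i=\omega_i$ for $i\le0$ and $p'\in\F^u(p)$, so the plaques partition $X$. Let $m^u_z$ be the law of $[z,\eta]$ when $\eta$ has law $\PP(\,\cdot\mid\eta_0=\omega_0)$. This measure has support $W(z)$, depends only on $W(z)$, and varies continuously with $z$.

Once $\eta_1,\dots,\eta_j$ are fixed, $F^j[z,\eta]$ lies in a fixed plaque $W(z')$ and equals $[z',\sigma^j\eta]$. Since $\PP$ is Markov,
\begin{equation}\label{markov}
\text{the law of $F^j[z,\eta]$ given $\eta_1,\dots,\eta_j$ is $m^u_{z'}$.}
\end{equation}

\subsection{The $u$-conditionals of maximal measures}
The Azuma--Hoeffding inequality \cite{Az} states that martingale differences $Y_0,\dots,Y_{n-1}$ with $|Y_j|\le1$ satisfy $|\sum Y_j|>nt$ with probability at most $2e^{-nt^2/2}$, for every $t>0$.

\begin{proposition}\label{ustate}
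If $\nu$ is an ergodic maximal measure with $\lambda_c(\nu)\le0$, then
\[
\hat\nu=\int m^u_z\,d\hat\nu(z).
\]
\end{proposition}

\begin{proof}
Say that $\phi\in C(X)$ has \emph{depth} $k$ if, for each $z$, the value $\phi([z,\eta])$ depends on $\eta$ only through $\eta_1,\dots,\eta_k$. Functions of finite depth are dense. Indeed, choose a sequence in each cylinder $[a_0\dots a_k]$, and let $\eta^{(k)}(z)$ be the one in the cylinder containing $\omega$, where $z=(\omega,p)$. For any $\phi\in C(X)$, the function $z\mapsto\phi([z,\eta^{(k)}(z)])$ has depth $k$. It tends uniformly to $\phi$, because the bracket is uniformly continuous and $[z,\omega]=z$.

So fix $\phi$ of depth $k\ge1$ with $|\phi|\le\frac12$, and put
\[
\psi(z)=\phi(z)-\int\phi\,dm^u_z,\qquad A_n=\frac1n\sum_{j=0}^{n-1}\psi\circ F^{jk}.
\]
We must show that $\int\psi\,d\hat\nu=0$. Since $\int\psi\,d\hat\nu=\int A_n\,d\hat\nu$ and $|A_n|\le1$, it suffices to prove, for each $t>0$, that $\limsup|A_n|\le t$ holds $\hat\nu$-almost everywhere.

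\medskip\noindent\textbf{Step 1:} \textit{The averages are small on a fine net of plaques.}

The function $\psi$ is continuous, has depth $k$ and has mean zero on every plaque. So $\psi(F^{jk}[z,\eta])$ is determined by $\eta_1,\dots,\eta_{(j+1)k}$, and by \eqref{markov} it has mean zero given $\eta_1,\dots,\eta_{jk}$. The Azuma--Hoeffding inequality yields
\[
m^u_z(|A_n|>t)\le2e^{-nt^2/2}\quad\text{for every }z\in X .
\]
Let $\epsilon=t^2/(4\dim M)$. For each symbol $a$, take a maximal $e^{-\epsilon n}$-separated subset of $\pi^{-1}\chi\{\omega:\omega_0=a\}$, and lift each of its points to a point of $X$ with $\omega_0=a$. Together these lifts form a set $Z_n$ with $O(e^{nt^2/4})$ elements. As $\sum_n\#Z_n\,e^{-nt^2/2}<\infty$, the Borel--Cantelli lemma shows that, for $\PP$-almost every $\eta$ and all large $n$,
\begin{equation}\label{net}
|A_n([z,\eta])|\le t\quad\text{for all $z\in Z_n$ compatible with $\eta$.}
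\end{equation}

\noindent\textbf{Step 2:} \textit{A typical orbit follows one of these plaques.}

For $\hat\nu$-almost every $w=(\eta,q)$, we have $\lambda_c(q)\le0$, and \eqref{net} holds for large $n$. Choose $z_n\in Z_n$ compatible with $\eta$ whose second coordinate is within $e^{-\epsilon n}$ of $q$. Let $p'_n$ be the second coordinate of $[z_n,\eta]$. By Lemma \ref{bracket}, for large $n$ the point $p_n'$ is joined to $q$ by a stable path followed by a center arc, each of length at most $Ce^{-\epsilon n}$. Lemma \ref{growth}(b) then gives
\[
\max_{0\le j\le kn}d(f^jp'_n,f^jq)\to0 .
\]
Moreover, the first coordinates of $F^j[z_n,\eta]$ and $F^jw$ agree at all indices $\ge-j$. By uniform continuity of $\psi$, we get $A_n(w)-A_n([z_n,\eta])\to0$. Hence $\limsup|A_n(w)|\le t$.
\end{proof}

\section{Support and basin of maximal measures}\label{sec:support}

\begin{proposition}\label{basin}
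Let $\nu$ be an ergodic maximal measure with $\lambda_c(\nu)\le0$.
\begin{itemize}
\item[(a)] If \textup{(H)} holds, then $\supp\nu=M$.
\item[(b)] If $\supp\nu=M$, then $B(\nu)$ is dense in $\pi^{-1}(x)$ for $m$-almost every $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S=\supp\hat\nu$, which projects onto $\supp\nu$, and let $\hat B\subset X$ be the preimage of $B(\nu)$. By Proposition \ref{ustate}, $m^u_z(S)=m^u_z(\hat B)=1$ for $\hat\nu$-almost every $z$.

(a) Choose such a point $z=(\omega,p)$ for which $\omega$ is the only code of $\pi p$. Then $W(z)\subset S$. Let $q$ be close to $p$ in the leaf $\F^u(p)$, and let $\eta$ be a code of $\pi q$. By compactness of $\Sigma$, the sequence $\eta$ is close to $\omega$, hence compatible with $z$. We may take $p'=q'=q$ in \eqref{lps}, so Lemma \ref{bracket} gives $[z,\eta]=(\omega*\eta,q)$. Thus $\supp\nu$ contains a neighborhood of $p$ in $\F^u(p)$, and Lemma \ref{minimal} applies.

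(b) Choose a countable dense set $Z\subset S$ of points with $m^u_z(\hat B)=1$. Then $\PP$-almost every $\eta$ is the only code of $\chi\eta$ and satisfies $[z,\eta]\in\hat B$ for all $z\in Z$ compatible with it. Fix such an $\eta$ and any $q\in\pi^{-1}(\chi\eta)$. The only point of $X$ above $q$ is $(\eta,q)$, so it lies in $S$. Take $z=(\omega,p)\in Z$ close to $(\eta,q)$, and $p',q'$ as in \eqref{lps}. By Lemma \ref{bracket}, $p'\in B(\nu)$. Since $q'\in\F^s(p')$, also $q'\in B(\nu)$. This point lies in the fiber of $q$, and $d_c(q',q)\le Cd(p,q)$ is as small as we wish.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first reduce to a skew product which preserves an orientation of $E^c$. Lift $f$ to a skew product on a finite cover. Lift it again, by its normalized derivative, to the double cover formed by the unit vectors of $E^c$. This second lift preserves the tautological orientation of its center bundle. Its center leaves are the fibers of a circle bundle over the space of oriented fibers, which is a double cover of the previous base. The map induced on this base is Anosov, because expansiveness and shadowing lift to finite covers. Restrict the lift to the union $\bar M$ of the iterates of one connected component. Call the resulting map $\bar f$, and let $c:\bar M\to M$ be the covering map, which is onto by (H).

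\begin{claim}
The map $\bar f$ satisfies (H).
\end{claim}

\begin{proof}
Let $K\subset\bar M$ be nonempty, closed, invariant and $u$-saturated. The function $p\mapsto\#(K\cap c^{-1}(p))$ is upper semicontinuous and $f$-invariant. By path lifting it is constant on unstable leaves. Applying (H) to the set where it is largest shows that it is constant on $M$. Near a point $p$, the closed set $K$ meets only those sheets of $c$ which pass through $K\cap c^{-1}(p)$. By constancy it contains them. So $K$ is open, closed and invariant, and $K=\bar M$.
\end{proof}

By Lemma \ref{minimal}, $\bar f$ and its quotient are transitive, so $\bar f$ is a skew product over Anosov. By Theorem \ref{lw}, $c_*$ maps the maximal measures of $\bar f$ onto those of $f$. It is affine and preserves ergodicity and the center exponent. Hence each alternative of the theorem for $\bar f$ implies the same alternative for $f$.

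We may therefore assume that $f=\bar f$. Let $n_-$, $n_0$ and $n_+$ be the numbers, possibly infinite, of ergodic maximal measures with negative, zero and positive center exponent.

\medskip\noindent\textit{\textbf{Part 1: Uniqueness for a non-positive center exponent.}}

By Proposition \ref{basin}, every ergodic maximal measure $\nu$ with $\lambda_c(\nu)\le0$ has full support, and its basin is dense in $m$-almost every fiber. Lemma \ref{arcs} gives
\begin{equation}\label{one}
n_-+n_0\le1 .
\end{equation}

Suppose that $\lambda_c(\nu)=0$. Proposition \ref{basin}(b) does not require (H), so it applies to $f^{-1}$ and shows that $B(\nu,f^{-1})$ is dense in $m$-almost every fiber. If $\mu$ were an ergodic maximal measure with $\lambda_c(\mu)>0$, then $B(\mu,f^{-1})$ would contain a center arc around $\mu$-almost every point, by Lemma \ref{growth}(a) for $f^{-1}$. Since $\pi_*\mu=m$, the two basins would meet, which is impossible. Thus
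\begin{equation}\label{two}
n_0=1\ \Longrightarrow\ n_+=0 .
\end{equation}

\noindent\textit{\textbf{Part 2: Counting with twin measures.}}

Proposition \ref{twin}, applied to $f$ and to $f^{-1}$, gives
\[
n_-\le n_0+n_+,\qquad n_+\le n_0+n_- .
\]
An ergodic maximal measure exists, so the second inequality and \eqref{one} force $n_-+n_0=1$. If $n_0=1$, then $n_-=0$, and $n_+=0$ by \eqref{two}. By ergodic decomposition the maximal measure is then unique, which is case (1). If $n_0=0$, then $1=n_-\le n_+\le1$, which is case (2). The two cases exclude each other. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $K$ be nonempty, closed, invariant and $s$-saturated. We show that it carries an ergodic maximal measure. For this we may replace $K$ by $c^{-1}(K)$ and assume that $f=\bar f$. Take $p\in K$. As $m$ is ergodic and fully supported, there is $q$ near $p$ such that the backward orbit of $\pi q$ accumulates on all of $N$. By \eqref{lps} for $f^{-1}$, some $p'\in\F^s(p)\subset K$ has $\pi p'$ backward asymptotic to $\pi q$. Hence $\pi(K)=N$, and $m$ has an ergodic lift carried by $K$.

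By Part 1, the ergodic maximal measure with $\lambda_c\le0$ has full support. So $K=M$ in case (1), and $K\supset\supp\mu^+$ in case (2). Invariant minimal $s$-saturated sets exist by compactness, and distinct ones are disjoint. The corollary follows. \qed

\end{document}
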